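# Critical well-posedness and scattering for the Klein–Gordon–Zakharov system in dimensions three and four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato and Kinoshita proved small data global well-posedness and scattering for the Klein–Gordon–Zakharov system at the critical regularity $s_c=d/2-2$ in dimensions $d\ge5$. We prove the same statement for $d=4$, where the critical space is the energy space, and for $d=3$ in the physical range of sound speeds. No symmetry, angular regularity or spatial decay is assumed. We also prove local well-posedness for large critical data.

## 1. Introduction

Consider real solutions on $\mathbb R\times\mathbb R^d$ of
$$(\partial_t^2-\Delta+1)u=-nu,\qquad(\partial_t^2-c^2\Delta)n=\Delta(u^2).$$
With $U=\langle D\rangle u+i\partial_tu$ and $N=n+i(c|D|)^{-1}\partial_tn$, the system becomes
$$(i\partial_t-\langle D\rangle)U=\operatorname{Re}N\,\langle D\rangle^{-1}\operatorname{Re}U,\qquad (i\partial_t-c|D|)N=c^{-1}|D|\big(\langle D\rangle^{-1}\operatorname{Re}U\big)^2.\tag{1.1}$$
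For data in $H^s\times\dot H^s$, the critical exponent is $s_c=d/2-2$.

### Previous results

To my knowledge, the best known results are the following.

* **$d\ge5$, $c\neq1$.** Kato and Kinoshita [KK] proved small data global well-posedness and scattering at $s_c$.
* **$d=4$.** Kato [Ka] proved this for radial data. For general data he proved local well-posedness at $s=1/4$.
* **$d=3$, well-posedness.** Ozawa, Tsutaya and Tsutsumi [OTT2] treated the energy space. Pecher [Pe] proved local well-posedness for $s>-1/2$ and $0<c<1$, leaving the critical case $s=-1/2$ open.
* **$d=3$, scattering.** This is known for radial energy data that are small, or on the scattering side below the ground state [GNW1, GNW2]. It is also known for small, smooth, spatially decaying data; see for example [OTT1, CX].
* **$d=2$, $0<c<1$.** Kinoshita [Ki] showed that the flow map is not $C^2$ for $s<-3/4$. So iteration cannot reach $s_c=-1$.

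### The new result

Fix $a\in[s_c,s_c+\frac12)$ and put
$$\|(U,N)\|_{\mathcal H^s}=\|\langle D\rangle^sU\|_{L^2}+\||D|^a\langle D\rangle^{s-a}N\|_{L^2}.$$
For $a=s=s_c$ this is the space $H^{s_c}\times\dot H^{s_c}$ of [KK]. The solution spaces $Z^s(I)\subset C(I;\mathcal H^s)$, defined in Section 6, are of $V^2$ type as in [KK].

**Theorem.** *Assume either $d\ge4$, $c>0$, $c\ne1$, or $d=3$, $0<c<1$.*

1. *For each $s\ge s_c$ there is $\delta_s>0$ such that every datum in $\mathcal H^s$ with $\mathcal H^{s_c}$ norm at most $\delta_s$ gives a global solution of (1.1) in $Z^s(\mathbb R)$. The solution scatters: $(e^{it\langle D\rangle}U(t),e^{ict|D|}N(t))$ converges in $\mathcal H^s$ as $t\to\pm\infty$.*
2. *Every datum in $\mathcal H^{s_c}$ gives a solution in $Z^{s_c}([-T,T])$ for some $T>0$.*

*Solutions are unique in $Z^{s_c}$, and the data-to-solution map is locally Lipschitz.*

In particular:

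* For $d=4$, all small data in the energy space give global scattering solutions.
* For $d=3$, the endpoint left open in [Pe] is well-posed, and small data in $H^{-1/2}\times\dot H^{-1/2}$ scatter.
* For $d=3$ and any $\varepsilon>0$, small energy data scatter in the energy norm if $N(0)$ is also small in $\dot H^{-\varepsilon}$.

In dimension three I do not treat $c>1$ or the low-frequency endpoint $a=0$.

### Method

The core is a global-in-time trilinear estimate for resonant interactions. Nonlinear Loomis–Whitney inequalities [BCW, BH], used for this system in [Ki, Pe], give the right constant on each time scale but do not sum over time scales. Lemma 4 supplies the missing decay, using curvature in the directions orthogonal to the differences of the group velocities.

Curvature is known to improve trilinear restriction estimates [Be]. Bejenaru, Borges and Chan [BBC] recently developed a transference theory for such estimates and applied it to the quadratic Schrödinger equation in $\mathbb R^3$. Proposition 3 is in the same spirit. Its proof uses neither paper, and it tracks how the constant degenerates.

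We need this dependence because transversality fails on part of the resonant set of (1.1), namely at collinear frequencies. When $d=3$, all angular scales near that set contribute equally. We sum them using an $L^r$ refinement, $r<2$, of the kind familiar from refined Strichartz inequalities [BV].

## 2. Preliminaries

We write $\|\cdot\|$ for the $L^2(\mathbb R^d)$ norm. The positive constants $C$ (large) and $\gamma$ (small) may change from line to line, and $\varepsilon>0$ is arbitrarily small. Fix an even $\phi\in C_c^\infty(-2,2)$ with $0\le\phi\le1$ and $\phi=1$ on $[-1,1]$. Put $\psi(t)=\phi(t/2)-\phi(t)$.

**Spaces.** For a real phase $\omega$, the *free wave with profile $f$* is given by $\hat u(t)=e^{it\omega}f$. A *step solution with $M$ steps* is given by
$$\hat u(t)=\sum_{n=1}^M1_{I_n}(t)e^{it\omega}f^n,$$
where the $I_n$ are disjoint half-open intervals. Let $V=V_\omega$ be the space of right-continuous $u$ such that $g(t)=e^{-it\omega(D)}u(t)$ satisfies
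$$\|u\|_V=\sup_t\|g(t)\|+\sup_{t_0<\dots<t_M}\Big(\sum_n\|g(t_n)-g(t_{n-1})\|^2\Big)^{1/2}<\infty.$$
Let $Q_{\le L}$ have symbol $\phi((\tau-\omega(\xi))/L)$, and let $Q_{>L}=1-Q_{\le L}$. We use two standard facts [HHK, Section 2].

* **(V1)** If $\|u\|_V\le1$, then $u=\sum_{k\ge0}u^{(k)}$, where $u^{(k)}$ is a step solution with $O(4^k)$ steps and profiles of norm $O(2^{-k})$.
* **(V2)** The operators $Q_{\le L}$ are uniformly bounded on $V$, and $\|Q_{>L}u\|_{L^2_{t,x}}\lesssim L^{-1/2}\|u\|_V$.

**Trilinear forms.** Given three phases, put
$$\Gamma=\{\xi_1+\xi_2+\xi_3=0\},\qquad\Phi=\sum_i\omega_i(\xi_i),\qquad v_i=\nabla\omega_i(\xi_i).$$
For a symbol $b$ on $\Gamma$ and $\{i,j,k\}=\{1,2,3\}$, set
$$T_b(u_1,u_2,u_3)=\int_{\mathbb R}\int_\Gamma b\prod_i\hat u_i(t,\xi_i),\qquad F_i[f_j,f_k](t,\xi_i)=\int b\,e^{it\Phi}f_j(\xi_j)f_k(\xi_k)\,d\xi_j.$$
The time Fourier transform of $F_i$ is $\hat F_i(\tau)=2\pi\int b\,\delta_0(\Phi-\tau)f_jf_k\,d\xi_j$, where $\delta_0$ is the Dirac mass. By Cauchy–Schwarz,
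$$|\hat F_i(\tau,\xi_i)|^2\lesssim\int|b|\,\delta_0(\Phi-\tau)|f_j(\xi_j)|^2d\xi_j\int|b'|\,\delta_0(\Phi'-\tau)|f_k(\xi_k')|^2d\xi_k'.\tag{2.1}$$
Primes refer to a second point $\xi'\in\Gamma$ with $\xi_i'=\xi_i$.

Suppose $|b|\lesssim1$, the profiles are supported in boxes $\kappa_j,\kappa_k$, and $e\cdot(v_j-v_k)\ge\beta>0$ on $\kappa_j\times\kappa_k$ for a unit vector $e$. Applying Cauchy–Schwarz instead to $1\cdot f_jf_k$ gives the usual bilinear estimate
$$\|F_i\|_{L^2_{t,\xi}}^2\lesssim\beta^{-1}\,|\operatorname{proj}_{e^\perp}\kappa_j|\,\|f_j\|^2\|f_k\|^2.\tag{2.2}$$

**Two summation lemmas.** For exponents $1<r<2<p$, a box $\kappa$, a profile $f$ and a step solution $u$, write
$$\|f\|_\kappa=|\kappa|^{\frac12-\frac1r}\|f\|_{L^r(\kappa)}\le\|f\|_{L^2(\kappa)},\qquad\|u\|_\kappa=\Big(\sum_n\|f^n\|_\kappa^p\Big)^{1/p}.$$

**Lemma 1.** *Let $e_1,\dots,e_K$ be unit vectors in $L^2$, let $\|f\|\le1$, and suppose $|\langle f,e_n\rangle|\ge\sigma$ for all $n$. Suppose that for each $n$, at most $K_0$ indices $n'$ satisfy $|\langle e_n,e_{n'}\rangle|>\sigma^2/2$. Then $K\le2K_0\sigma^{-2}$.*

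*Proof.* For suitable unimodular $z_n$, we have $K^2\sigma^2\le\|\sum z_ne_n\|^2\le K(K_0+K\sigma^2/2)$. ∎

**Lemma 2.** *Let $2\le q_0<q$ and $W>0$. For dyadic $\theta$, let $\mathcal K_\theta$ be a family of boxes of measure $\sim W\theta^4$ such that $\sum_{\kappa\in\mathcal K_\theta}\|f\|_\kappa^{q_0}\le B\|f\|^{q_0}$ for all $f$. Then, uniformly in $W$,*
$$\sum_\theta\sum_{\kappa\in\mathcal K_\theta}\|f\|_\kappa^q\lesssim B\|f\|^q.$$

*Proof.* Using the decreasing rearrangement as in [KT], write $f=\sum_{k\in\mathbb Z}a_kg_k$ with $|g_k|\le2^{-k/2}$, $|\{g_k\neq0\}|\le2^k$ and $\sum a_k^2\lesssim\|f\|^2$. Then
$$\|g_k\|_\kappa\le\min\big((|\kappa|/2^k)^{1/2},(2^k/|\kappa|)^{1/r-1/2}\big).$$
Interpolating with the hypothesis gives
$$\Big(\sum_{\kappa\in\mathcal K_\theta}\|g_k\|_\kappa^q\Big)^{1/q}\lesssim B^{1/q}2^{-\gamma|k-\log_2(W\theta^4)|}.$$
Now apply Young's inequality and $\ell^2\subset\ell^q$. ∎

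## 3. A trilinear estimate for general phases

Let $\Theta\ge2$ and $d\ge3$. Let $\kappa_1,\kappa_2,\kappa_3\subset B(0,\Theta^C)$ be boxes with sides at least $\Theta^{-C}$. Let $b\in C^\infty(\Gamma)$ be supported in $\kappa_1\times\kappa_2\times\kappa_3$. For any triple $\xi$, not necessarily in $\Gamma$, let $P(\xi)$ be the $d\times2$ matrix $(v_2-v_1,\ v_3-v_1)$. Assume the following on the doubled boxes.

* **(H1)** The derivatives of $b$ and $\omega_i$ of each order $k\ge0$ are bounded by $\Theta^{C_k}$.
* **(H2)** For all triples $\xi,\xi'$ and each $i$,
$$\left|\det\begin{pmatrix}\nabla^2\omega_i(\xi_i)&P(\xi)\\P(\xi')^T&0\end{pmatrix}\right|\ge\Theta^{-C}.$$
* **(H3)** For $j\ne k$, there is a fixed unit vector $e$ with $e\cdot(v_j-v_k)\ge\Theta^{-C}$.

These conditions are symmetric in the three indices, because a permutation multiplies $P$ on the right by a matrix of determinant $\pm1$.

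**Proposition 3.** *Let $A\ge\Theta^{-C}$. Assume that one of the following holds for all $i$ and all smooth profiles of norm at most one:*

* *(a) $\sup_\tau\|\hat F_i(\tau)\|\lesssim A$;*
* *(b) $\|F_i\|_{L^2_{t,\xi}}\lesssim AL^{1/2}$, where $|\Phi|\gtrsim L>0$ on $\operatorname{supp}b$.*

*If $r<2<p$ are sufficiently close to $2$, then all step solutions with bounded time support satisfy*
$$|T_b(u_1,u_2,u_3)|\lesssim A\,\Theta^\varepsilon\prod_i\|u_i\|_{\kappa_i}.$$
*How close $r$ and $p$ must be to $2$ depends only on $\varepsilon$ and the constants in the hypotheses.*

In the proof we may assume that the profiles are supported in the boxes and, by density, that they are smooth. By (H3) and integration by parts, $F_i$ is then a Schwartz function of $(t,\xi_i)$. Expanding $b$ as a Fourier integral gives
$$\|F_i[f_j,f_k](t)\|\le\Theta^C\|f_j\|\,\|u_k(t)\|_{L^\infty}\le\Theta^C\|f_j\|\|f_k\|,\tag{3.1}$$
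where $u_k$ is the free wave with profile $f_k$.

**Lemma 4 (decay of correlations).** *Let $F=e^{it\tau}F_1[f_2,f_3]$ and $F'=e^{it\tau'}F_1[f_2',f_3']$, where $\tau,\tau'\in\mathbb R$ and the four profiles have norm at most one. For $R\ge1$ and disjoint, possibly unbounded, intervals $I_n$,*
$$\sum_n\Big|\iint_{I_n\times I_n}\psi\Big(\frac{t-t'}R\Big)\langle F(t),F'(t')\rangle\,dt\,dt'\Big|\le\Theta^CR^{-1/4}.$$

*Proof.* Insert $1=\|\phi\|_{L^1}^{-1}\int\phi((t-t_0)/R)\,dt_0/R$. Intervals shorter than $R$ contribute nothing, so only $O(1)$ intervals matter for each $t_0$. It suffices to bound the contribution of one interval $I$ by $\Theta^CR^{-1/4}X_2(t_0)X_3(t_0)$, where $X_j$ does not depend on $I$ and $\int X_j^2\,dt_0/R\le\Theta^C$.

The inner product is an integral over $\xi,\xi'\in\Gamma$ with $\xi_1=\xi_1'$. Parametrize these by $(\xi_2,\xi_3,\zeta)$, where $\xi_3'=\xi_2-\zeta$ and $\xi_2'=\xi_3+\zeta$. For fixed $\zeta$, we have $\Phi-\Phi'=E_2(\xi_2)+E_3(\xi_3)$, with
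$$E_2=\omega_2(\xi_2)-\omega_3(\xi_2-\zeta),\qquad E_3=\omega_3(\xi_3)-\omega_2(\xi_3+\zeta).$$
Pair the profiles crosswise:
$$G_2(\xi_2)=f_2(\xi_2)\overline{f_3'(\xi_2-\zeta)},\qquad G_3(\xi_3)=f_3(\xi_3)\overline{f_2'(\xi_3+\zeta)}.$$
Translate time by $t_0$ and put $J=(I-t_0)\cap[-6R,6R]$. Up to a unimodular factor, the contribution of $I$ is
$$\int d\zeta\iint K_\zeta(\xi_2,\xi_3)\,(e^{it_0E_2}G_2)(\xi_2)\,(e^{it_0E_3}G_3)(\xi_3)\,d\xi_2\,d\xi_3,\tag{3.2}$$
where
$$K_\zeta=b\,\overline{b'}\iint_{J\times J}\phi(t/R)\,\psi((t-t')/R)\,e^{it(\Phi+\tau)-it'(\Phi'+\tau')}dt\,dt'.$$

*Integration in $t_0$.* Take $e$ from (H3) for the pair $(2,3)$, and let $\partial=e\cdot\nabla$. The inverse of $1+R^{-1}\partial$ is
$$\mathcal SG(\xi)=\int_0^\infty Re^{-Rh}G(\xi-he)\,dh.$$
Integrating by parts in (3.2), we replace $e^{it_0E_j}G_j$ by $\mathcal S(e^{it_0E_j}G_j)$, and $K_\zeta$ by
$$\tilde K_\zeta=(1-R^{-1}\partial_{\xi_2})(1-R^{-1}\partial_{\xi_3})K_\zeta.$$
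Put $X_j(t_0)^2=\int\|\mathcal S(e^{it_0E_j}G_j)\|^2d\zeta$. By (H3), $|\partial E_j|\ge\Theta^{-C}$ on a convex set containing $\operatorname{supp}G_j$. Change variables from $h$ to $E_j(\xi-he)$ and apply Plancherel in $t_0$:
$$\int|\mathcal S(e^{it_0E_j}G_j)(\xi)|^2dt_0\le\Theta^C\int_0^\infty R^2e^{-2Rh}|G_j(\xi-he)|^2dh.$$
Integrating in $\xi$ and $\zeta$ gives $\int X_j^2\,dt_0\le\Theta^CR$. It remains to show that $\tilde K_\zeta$ has $L^2$ operator norm at most $\Theta^CR^{-1/4}$.

*The operator norm.* Write $1_J(t)e^{it\tau}=\int e^{it\sigma}h_\tau(\sigma)\,d\sigma$, where $|h_\tau(\sigma)|\lesssim\min(R,|\sigma-\tau|^{-1})$. Then $\tilde K_\zeta=\iint h_\tau(\sigma)\overline{h_{\tau'}(\sigma')}K_{\sigma,\sigma'}\,d\sigma\,d\sigma'$, with
$$K_{\sigma,\sigma'}=R^2\iint\mathfrak a(t,t',\xi_2,\xi_3)\,e^{iR[t(\Phi+\sigma)-t'(\Phi'+\sigma')]}dt\,dt'.$$
The amplitude $\mathfrak a$ obeys the bounds in (H1). It is supported where $|t|\le2$ and $1\le|t-t'|\le4$.

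If $|\sigma|+|\sigma'|\ge1+4\sup|\Phi|$, five integrations by parts give
$$|K_{\sigma,\sigma'}|\le\Theta^CR^{-3}(|\sigma|+|\sigma'|)^{-5}.$$
This region contributes at most $\Theta^CR^{-1}$ to the norm. On the remaining region, $\iint|h_\tau h_{\tau'}|\lesssim\log^2(R\Theta)$. So it suffices to prove there that
$$\|K_{\sigma,\sigma'}\|_{L^2\to L^2}\le\Theta^CR^{-(d-2)/2}.\tag{3.3}$$

We use Hörmander's theorem [Hö]. It states that an operator on $L^2(\mathbb R^n)$ with kernel $e^{iR\Psi(X,Y)}$ times a compactly supported smooth amplitude has norm $O(R^{-n/2})$ if $\det\partial_X\partial_Y\Psi\ne0$ on the support.

The constant is at most $\Theta^C$ when the support, the derivatives and the inverse determinant are polynomially bounded in $\Theta$. Indeed, after a partition of unity at scale $\Theta^{-C}$, we have $|\nabla_Y(\Psi(X,Y)-\Psi(X',Y))|\ge\Theta^{-C}|X-X'|$. The $TT^*$ kernel is then at most $\Theta^C(1+R|X-X'|)^{-n-1}$, and Schur's test applies.

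As in the theory of Radon transforms [St, Chapter XI], we add variables. Write $(t,t')=y+y'$ with $y,y'\in\mathbb R^2$, and average in $y'$ against a bump function of integral one. The bilinear form of $K_{\sigma,\sigma'}$ becomes $R^2$ times an oscillatory form in $X=(\xi_2,y)$ and $Y=(\xi_3,y')$, with $y,y'$ in bounded sets. Its mixed Hessian is
$$\begin{pmatrix}(t-t')\nabla^2\omega_1&v_2-v_1&-(v_3'-v_1)\\(v_3-v_1)^T&0&0\\-(v_2'-v_1)^T&0&0\end{pmatrix}.$$
By (H2), the determinant has modulus at least $|t-t'|^{d-2}\Theta^{-C}$. Hörmander's theorem with $n=d+2$ gives (3.3). ∎

### Proof of Proposition 3

**Step 1: square sums.** Let $F=F_i[f_j,f_k]$ with $\|f_j\|,\|f_k\|\le1$, and let the $I_n$ be disjoint bounded intervals. We claim that
$$\Big(\sum_n\Big\|\int_{I_n}F\,dt\Big\|^2\Big)^{1/2}\lesssim A\log\Theta.\tag{3.4}$$

For a Hilbert-valued $G\in L^2(\mathbb R)$ and disjoint bounded intervals $J$, we have
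$$\sum_J\Big\|\int_JG\Big\|^2\lesssim L^{-1}\|G\|_{L^2}^2\tag{3.5}$$
provided that either all $|J|\le1/L$, or $\hat G=0$ on $(-L,L)$. For short intervals this is Cauchy–Schwarz. For $|J|>1/L$, take the primitive $G_1$ with $\|G_1\|_{L^2}\le L^{-1}\|G\|_{L^2}$, and use
$$\sup_J\|G_1\|^2\lesssim L\|G_1\|^2_{L^2(J)}+L^{-1}\|G\|^2_{L^2(J)}.$$
In case (b), (3.4) follows at once from (3.5).

In general, expand the squares in (3.4) and insert
$$1=\phi((t-t')/R)+\sum_{l\ge0}\psi((t-t')/2^lR).\tag{3.6}$$
Lemma 4 controls the sum over $l$. In the first term, cut each $I_n$ into the intervals $J=I_n\cap[lR,(l+1)R)$, $l\in\mathbb Z$. Each $J$ interacts with $O(1)$ others. Expanding $\phi$ as a Fourier integral gives
$$\sum_n\Big\|\int_{I_n}F\Big\|^2\lesssim\sup_\tau\sum_J\Big\|\int_Je^{it\tau}F\Big\|^2+\Theta^CR^{-1/4}.\tag{3.7}$$

In case (a), the Fourier transform of $e^{it\tau}F$ has norm $O(A)$ and is supported in an interval of length $\Theta^C$. Split it into frequencies below $1/R$ and dyadic frequencies $L\ge1/R$. By (3.5), the square root of the first term in (3.7) is at most a constant times
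$$\sum_{L\ge1/R}A\min(1,\Theta^C/L)^{1/2}\lesssim A\log(R\Theta).$$
Taking $R$ to be a large power of $\Theta$ proves (3.4).

**Step 2: a gain when one wave is small.** Suppose in addition that $\|u_k(t)\|_{L^\infty}\le\sigma\le1$ on $E=\bigcup I_n$. We claim that
$$\Big(\sum_n\Big\|\int_{I_n}F\,dt\Big\|^2\Big)^{1/2}\le\Theta^C\sigma^\gamma.\tag{3.8}$$
The first term in (3.7) is at most $R\|F\|^2_{L^2(E\times\mathbb R^d)}$. After optimizing in $R$, it therefore suffices to show that $\|F\|_{L^2(E\times\mathbb R^d)}\le\Theta^C\sigma^{1/5}$.

Let $g$ be $1_E\bar F$ normalized in $L^2_{t,\xi}$, and put $H(t)=F_j[g(t),f_k](t)$. Then
$$\|F\|_{L^2(E\times\mathbb R^d)}=\iint f_jH\le\Big\|\int H\,dt\Big\|.$$
By (3.1), $\|H\|_{L^2_{t,\xi}}\le\Theta^C\sigma$.

Write $g(t)=\int e^{it\tau}g_\tau\,d\tau$, let $K=1+\sup|\Phi|$, and set
$$H^\flat=\int_{|\tau|\le K}e^{it\tau}F_j[g_\tau,f_k]\,d\tau.$$
The time Fourier transforms of $H$ and $H^\flat$ agree on $[-1,1]$. Moreover, $\int_{|\tau|\le K}\|g_\tau\|\,d\tau$ and $\|H^\flat\|_{L^2}$ are at most $\Theta^C$.

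Expand $\|\int H\|^2=\|\int H^\flat\|^2$ using (3.6), and apply Lemma 4 with the single interval $\mathbb R$. This gives
$$\Big\|\int H\Big\|^2\lesssim\int R|\hat\phi(R\tau)|\,\|\hat H^\flat(\tau)\|^2d\tau+\Theta^CR^{-1/4}\le\Theta^C(R\sigma^2+R^{-1/4}).$$
The choice $R=\sigma^{-8/5}$ proves the claim.

**Step 3: step solutions.** Let $u_i$ have at most $M_i\ge1$ steps, with profiles of norm at most one. Put
$$M=M_1M_2M_3,\qquad\sigma_i=\min(1,\max_n\|f_i^n\|_{L^1}).$$
The steps of $u_j$ and $u_k$ cut the line into $O(M_j+M_k)$ intervals on which both are free. The steps of $u_i$ cut these into $O(M_1+M_2+M_3)$ subintervals in total. By Cauchy–Schwarz,
$$|T_b|\lesssim(M_1+M_2+M_3)^{1/2}(M_j+M_k)^{1/2}A'.\tag{3.9}$$
By (3.4), we may always take $A'=A\log\Theta$. By (3.8), we may take $A'=\Theta^C\sigma^\gamma$ if $\|u_k(t)\|_{L^\infty}\le\sigma$ whenever $u_i(t)\ne0$.

By symmetry, assume $M_1\ge M_2\ge M_3$. Taking $i=1$ gives
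$$|T_b|\lesssim A(\log\Theta)M^{1/2}.\tag{3.10}$$

Next we improve the power of $M$. Since $d\ge3$, (H1) and (H2) imply $|\nabla^2\omega_3|\ge\Theta^{-C}$. Let $\chi$ be a smooth cutoff to the doubled box that equals one on $\kappa_3$. By van der Corput's lemma, the normalized vectors $\chi e^{-i(x\cdot\xi+t\omega_3)}/\|\chi\|$ have inner products at most $\Theta^C|t-t'|^{-1/2}$.

Apply Lemma 1 to a maximal $(\Theta/\sigma)^C$-separated set of times at which a free wave of norm at most one has $L^\infty$ norm above $\sigma$. It follows that all such times are covered by $K=(\Theta/\sigma)^C$ unit intervals.

Thus $\{t:\|u_3(t)\|_{L^\infty}>\sigma\}$ is covered by $KM_3$ unit intervals. By (3.1), they contribute at most $\Theta^CKM_3$ to $T_b$. Removing them from $u_1$ adds at most $KM_3$ steps. Hence (3.9) gives
$$|T_b|\le\Theta^C\big(KM_3+(M_1+KM_3)^{1/2}M_2^{1/2}\sigma^\gamma\big)\le\Theta^CM^{1/2}\big(\sigma^{-C}M_1^{-1/2}+\sigma^\gamma\big).$$
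Take $\sigma$ to be a small negative power of $M_1\ge M^{1/3}$. Then
$$|T_b|\le\Theta^CM^{1/2-\gamma}.\tag{3.11}$$

Finally, $|T_b|\le\Theta^CM\sigma_k^\gamma$ for each $k$. This follows from (3.9) if $\sigma_k<1$, and from (3.11) otherwise. A weighted geometric mean of these bounds with (3.11) gives $|T_b|\le\Theta^CM^{1/2-\gamma}(\sigma_1\sigma_2\sigma_3)^\gamma$. Take a further geometric mean with (3.10), putting almost all the weight on (3.10). Since $A\ge\Theta^{-C}$, we obtain
$$|T_b|\lesssim A\,\Theta^{\varepsilon/2}M^{1/2-\gamma}(\sigma_1\sigma_2\sigma_3)^\gamma,\qquad\gamma=\gamma(\varepsilon)>0.\tag{3.12}$$

**Step 4: summation.** Normalize so that $\sum_n\|f_i^n\|_{L^r}^p\le1$. For $k\ge0$, group the steps with $2^{-k-1}<\|f_i^n\|_{L^r}\le2^{-k}$. There are $O(2^{kp})$ of them.

Split their profiles according to $2^k|f_i^n|\le1$ (labelled $h=0$) or $2^{h-1}<2^k|f_i^n|\le2^h$ (for $h\ge1$). The parts have $L^2$ norm at most $2^{-k+h(1-r/2)}$. For $h\ge1$, they have $L^1$ norm $O(2^{-k-h(r-1)})$. When we apply (3.12), each factor contributes
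$$\sum_{k,h\ge0}2^{-k+kp(1/2-\gamma)}\,2^{h(1-r/2)-\gamma h(r-1)}.$$
This converges for $p,r$ close to $2$. For $r$ close to $2$, we also have $\|f\|_{L^r(\kappa_i)}\le\Theta^{\varepsilon/6}\|f\|_{\kappa_i}$. ∎

## 4. The resonant interactions

From now on, $d$ and $c$ are as in the Theorem. Let
$$\omega_1,\omega_2=\pm(m^2+|\xi|^2)^{1/2},\qquad\omega_3=c|\xi|,$$
with independent signs. All estimates are uniform in $0<m\le1$ and $0<\mu\lesssim1$. We fix small constants $1\gg\eta\gg\delta>0$ depending on $d$ and $c$. In the geometric estimates used to choose them, the implicit constants do not depend on $\eta$ or $\delta$.

**Proposition 5.** *Let $u_1,u_2,u_3$ have bounded time support and Fourier supports in $|\omega_1|\sim1$, $|\omega_2|\sim1$ and $|\xi_3|\sim\mu$, respectively. For $b_0=\phi(\Phi/\eta^2\mu^2)$,*
$$|T_{b_0}(u_1,u_2,u_3)|\lesssim\mu^{\frac{d-3}2-\varepsilon}\prod_i\|u_i\|_V.$$

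By (V1), it suffices to prove this for step solutions with $\sum_n\|f_i^n\|^p\le1$, for some $p>2$.

### 4.1. Geometry and decomposition

With $c_1=c_2=1$ and $c_3=c$, we have
$$v_i=c_i^2\xi_i/\omega_i,\qquad\nabla^2\omega_i=(c_i^2I-v_iv_i^T)/\omega_i.\tag{4.1}$$
On $\Gamma$, this gives
$$(v_2-v_1)\wedge(v_3-v_1)=\frac{c^2\Phi+(1-c^2)\omega_3}{\omega_1\omega_2\omega_3}\;\xi_1\wedge\xi_2.\tag{4.2}$$

Let $\mathcal R$ be the set of $\xi\in\operatorname{supp}b_0$ in the stated frequency ranges. Since $c\ne1$, the scalar in (4.2) has modulus $\sim1$ on $\mathcal R$.

On $\mathcal R$ we also have $|\omega_1+\omega_2|\sim\mu$. If the two signs agree, this forces $\mu\sim1$. If they differ, it gives $\mu\lesssim|\xi_3|(|\xi_1|+|\xi_2|)$. In both cases
$$|\xi_1|+|\xi_2|\gtrsim1.\tag{4.3}$$

Decompose $b_0$, up to a null set, by three smooth partitions of unity.

1. Localize to $|\xi_1\wedge\xi_3|/|\xi_3|\sim\theta$, with $\theta\le1$ dyadic.
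2. Localize $\xi_3/|\xi_3|$ to within $\theta/2$ of a point $e$ of a maximal $\theta/10$-separated subset of the sphere. Let $S$ be the linear map that fixes $e$ and multiplies $e^\perp$ by $\theta$.
3. Localize $\xi_2$ and $\xi_3$ to grid boxes of length $\delta\mu$ along $e$ and width $\delta\mu\theta$ in the other directions.

Call the resulting symbols *coarse pieces*. We keep those whose support contains a point $\xi^0\in\mathcal R$, since the others contribute nothing. Each is supported in a product of boxes $\kappa_i$ centered at $\xi_i^0$, with dimensions comparable to those in item 3. There are $O(\mu^{-d})$ pieces for each $e$.

For a given piece, call $i\in\{1,2\}$ *good* if $|\xi_i^0|\gtrsim1$, and call $3$ *good* if $\mu\gtrsim1$. By (4.3), the thresholds can be fixed so that every piece has two good indices. Divide the pieces into three classes according to a chosen pair of good indices.

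For fixed $\theta$, the boxes $\kappa_i$ of the pieces for which $i$ is good have bounded overlap. Indeed, a point of such a box leaves $O(1)$ choices for $e$. It then leaves $O(1)$ choices for each grid box; when $i=3$, this uses $\mu\gtrsim1$.

### 4.2. Estimate for one piece

Rescale by $\xi_i=\xi_i^0+\theta^2S^{-1}z_i$ and $\tilde t=\theta^2t$. The new phases are
$$\tilde\omega_i(z_i)=\theta^{-2}\big(\omega_i(\xi_i)-\omega_i(\xi_i^0)+\tfrac13\Phi(\xi^0)\big),$$
so $\tilde\Phi=\theta^{-2}\Phi$ and $\tilde v_i=S^{-1}v_i$. Rescale the profiles isometrically in $L^2$. Then the norms $\|\cdot\|_\kappa$ are unchanged, and the original form is $\theta^{(d-3)/2}$ times the new one. The new boxes have length $\sim\delta\mu\theta^{-2}$ and width $\sim\delta\mu$.

The following estimates hold on fixed dilates of the boxes. We have $|S^{-1}\xi_i|\lesssim|\omega_i|$, so (4.1) gives
$$|\tilde v_i|\lesssim1,\qquad\|S^{-1}(\nabla^2\omega_i)S\|\lesssim|\omega_i|^{-1}.\tag{4.4}$$
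Hence $\tilde v_1,\tilde v_2$ vary by $O(\delta\mu)$, and $\tilde v_3$ varies by $O(\delta)$. Since $\|\theta^2S^{-1}\|=\theta$, each derivative of positive order of the rescaled phases and cutoffs is $O(\mu^{-C})$, uniformly in $\theta$. Thus (H1) holds with $\Theta=2+(\mu\theta)^{-1}$.

At $\xi^0$, put $w=(\tilde v_2-\tilde v_1)/\mu$ and $w'=\tilde v_3-\tilde v_1$. Both are $O(1)$. For $w$ and small $\mu$, this follows from (4.4), because the signs then differ and $v_2=\nabla\omega_1(\xi_1+\xi_3)$. By (4.2),
$$|w\wedge w'|\gtrsim(\mu\theta)^{-1}|\xi_1^0\wedge\xi_2^0|\sim1.$$
Throughout the boxes,
$$\tilde P=\big((w,w')+O(\delta)\big)\operatorname{diag}(\mu,1).\tag{4.5}$$
The vectors $w$, $w'$ and $w'-\mu w$ all have length $\gtrsim1$. This proves (H3).

For (H2), consider
$$H_i=\omega_i\nabla^2\tilde\omega_i=c_i^2\theta^2S^{-2}-\theta^2\tilde v_i\tilde v_i^T.$$
This matrix is bounded and varies by $O(\delta)$. The plane $\Pi=\operatorname{span}(w,w')$ contains each $\tilde v_i(\xi^0)$. It also contains $y_0=S^{-1}\xi_3^0/\mu$, which satisfies $y_0\cdot e\sim|y_0|\sim1$.

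Every $z\perp\Pi$ therefore has a component of size $\sim|z|$ in $e^\perp$. Consequently, at $\xi^0$,
$$z^TH_iz=c_i^2\theta^2|S^{-1}z|^2\sim|z|^2\qquad(z\perp\Pi).$$
The determinant of $H_i$ bordered by $(w,w')$ equals $|w\wedge w'|^2\det(H_i|_{\Pi^\perp})\sim1$. This persists under $O(\delta)$ perturbations of the entries. By (4.5), the determinant in (H2) has modulus $\sim\mu^2|\omega_i|^{2-d}\gtrsim\mu^2$.

Finally we check condition (a). By (2.1), we may take
$$A^2=\sup_{\tau,z_j,z_k'}\int\delta_0(\tilde\Phi-\tau)\,\delta_0(\tilde\Phi'-\tau)\,dz_i.$$
The integral is over the convex set on which both triples lie in the boxes. The gradients of $\tilde\Phi,\tilde\Phi'$ in $z_i$ are $\tilde v_i-\tilde v_k$ and $\tilde v_i-\tilde v_j'$. They form a matrix as in (4.5), multiplied on the right by a constant matrix of determinant $\pm1$.

Take a unit vector $e'\in\Pi\cap e^\perp$. Because $y_0\in\Pi$, the orthogonal projection from $\Pi$ to $\operatorname{span}(e,e')$ has determinant of modulus $\sim1$. On each slice parallel to $\operatorname{span}(e,e')$, the map $z_i\mapsto(\tilde\Phi,\tilde\Phi')$ is therefore the composition of a map with derivative $I+O(\delta)$ and a fixed linear map of Jacobian $\sim\mu$. So it is injective, with Jacobian $\sim\mu$.

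The remaining $d-2$ variables range over a set of measure $O(\mu^{d-2})$. Thus (a) holds with $A=\mu^{(d-3)/2}$. Proposition 3 now gives, for each coarse piece $b$,
$$|T_b|\lesssim(\mu\theta)^{\frac{d-3}2-\varepsilon}\prod_i\|u_i\|_{\kappa_i}.$$

Sum over one class at fixed $\theta$ by Hölder's inequality with exponents $(p,p,q)$, where $2/p+1/q=1$. The two good factors are bounded in $\ell^p$, by bounded overlap and $p\ge2$. The third factor is at most one, and there are at most $\Theta^C$ pieces. For $p$ close to $2$, the total is therefore $O((\mu\theta)^{(d-3)/2-2\varepsilon})$.

If $d\ge4$, this is summable in $\theta$ and proves Proposition 5. If $d=3$, it handles all $\theta\ge\eta\mu$.

### 4.3. Nearly collinear frequencies in dimension three

Let $d=3$, $c<1$ and $\theta<\eta\mu$. Equal signs would give $|\Phi|\ge(1-c)(|\omega_1|+|\omega_2|)$, which is impossible on $\mathcal R$. So we may assume $\omega_1>0>\omega_2$.

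On a coarse piece, put
$$x=\xi_1\cdot e,\qquad y=-\xi_2\cdot e,\qquad h(k)=\sqrt{m^2+k^2}-ck.$$
Then $y-x\sim\mu$ on $\Gamma$. Up to errors $O(\theta^2)$,
$$\Phi=h(x)-h(y),\qquad e\cdot(v_1-v_3)=h'(x),\qquad e\cdot(v_2-v_3)=h'(y).\tag{4.6}$$
We claim that on the boxes
$$-h'(x)\sim h'(y)\sim\mu.\tag{4.7}$$

The function $h$ is convex, and
$$h''(k)=\frac{1-(h'(k)+c)^2}{\sqrt{m^2+k^2}}\gtrsim1\quad\text{if }|k|\lesssim1\text{ and }|h'(k)|\le\tfrac{1-c}2.$$
At $\xi^0$ we have $|h(x)-h(y)|\lesssim\eta^2\mu^2$. Suppose $h'(x)\ge-\gamma\mu$ for a sufficiently small $\gamma$. Then $h'(x+t)\ge\min(\frac{1-c}2,\,t/C-\gamma\mu)$ for $0\le t\le y-x$. Integrating gives $h(y)-h(x)\gtrsim\mu^2$, a contradiction for small $\eta$.

Thus $-h'(x)\gtrsim\mu$, and likewise $h'(y)\gtrsim\mu$. The upper bounds follow from $h'(y)-h'(x)\lesssim\mu$, which holds because $|w|\lesssim1$. Since $h'$ varies by $O(\delta\mu)$ on each box, (4.7) follows.

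**Fine pieces.** Decompose each coarse piece according to $|\Phi|\lesssim\theta^2$ (labelled $\ell=1$) or $|\Phi|\sim\ell\theta^2$ (for dyadic $\ell\ge2$). Only $\ell\theta^2\lesssim\mu^2$ occurs. Then localize $\xi_2\cdot e$ and $\xi_3\cdot e$ smoothly to intervals of length
$$\rho=\delta\ell\theta^2/\mu.$$
The resulting *fine pieces* are supported in boxes, again denoted $\kappa_i$, of dimensions $\sim\rho\times\mu\theta\times\mu\theta$. Their volume is $\sim\ell\mu\theta^4$.

Fix $\ell$ and a coarse piece. By (4.6) and (4.7), any two points of the support satisfy $|a_1\Delta x+a_2\Delta y|\lesssim\rho$ for some positive $a_1,a_2\sim1$. So each of $x$, $y$, $y-x$ determines the other two up to $O(\rho)$. For each $i$, the fine boxes $\kappa_i$ within a coarse piece therefore lie in boundedly overlapping slabs normal to $e$. In particular, for fixed $\ell$ and $\theta$, good indices still give boundedly overlapping boxes.

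Rescale a fine piece as in Section 4.2, about a point of its support. Its boxes now have dimensions $\sim(\ell/\mu)\times\mu\times\mu$, and $|\tilde\Phi|\lesssim\ell$ on the support. Thus (H1)–(H3) hold with
$$\Theta=2+\ell/\mu,$$
which is independent of $\theta$.

For $\ell=1$, condition (a) holds with $A=1$, as before. For $\ell\ge2$, (4.6) and (4.7) give $|e\cdot(\tilde v_j-\tilde v_k)|\sim\mu$ for all $j\ne k$. By (2.2), condition (b) holds with $L=\ell$ and $A=\ell^{-1/2}$. Hence every fine piece satisfies
$$|T_b|\lesssim\ell^{-1/2}\Theta^\varepsilon\prod_i\|u_i\|_{\kappa_i}.\tag{4.8}$$

**Summation over all angles.** Fix $\ell$ and a class. For each of its two good indices $j$, Lemma 2 with $q_0=2$ gives
$$\sum_\theta\sum_{\text{pieces}}\|u_j\|_{\kappa_j}^p\lesssim1.\tag{4.9}$$

The boxes $\kappa=\kappa_i$ of the third index may overlap heavily. Fix $\theta$ and put $e_\kappa=|\kappa|^{-1/2}1_\kappa$. If $\kappa,\kappa'$ have axes $e,e'$, then
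$$|\kappa\cap\kappa'|\lesssim\frac{\rho^2\operatorname{diam}\kappa}{|e\wedge e'|}\le\frac{\Theta^C\theta^5}{|e\wedge e'|}.$$
Hence $\langle e_\kappa,e_{\kappa'}\rangle\ge\sigma$ forces $|e\wedge e'|\le\Theta^C\theta/\sigma$. Given $\kappa$, this leaves at most $\Theta^C\sigma^{-2}$ choices for the coarse piece containing $\kappa'$.

For each choice, $\xi\cdot e'$ ranges over an interval of length at most $\Theta^C\theta^2/\sigma$ as $\xi$ ranges over $\kappa$. So $\kappa$ meets at most $\Theta^C/\sigma$ fine boxes of that coarse piece. In total, at most $\Theta^C\sigma^{-3}$ pieces satisfy $\langle e_\kappa,e_{\kappa'}\rangle\ge\sigma$.

Let $\|f\|\le1$. By Lemma 1, at most $\Theta^C\sigma^{-8}$ pieces satisfy $\langle|f|,e_\kappa\rangle\ge\sigma$. Hölder's inequality gives $\|f\|_\kappa\le\langle|f|,e_\kappa\rangle^{2/r-1}$. Therefore the hypothesis of Lemma 2 holds with $q_0=9r/(2-r)$ and $B=\Theta^C$.

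Fix $r$ as in Proposition 3. Then take $p$ so close to $2$ that the exponent $q$ defined by $2/p+1/q=1$ exceeds $p$, $q_0$ and $C/\varepsilon$. Lemma 2 and Minkowski's inequality give
$$\Big(\sum_\theta\sum_{\text{pieces}}\|u_i\|_{\kappa_i}^q\Big)^{1/q}\lesssim\Theta^\varepsilon.\tag{4.10}$$
By (4.8)–(4.10) and Hölder's inequality, all the fine pieces together contribute at most a constant times
$$\sum_\ell\ell^{-1/2}(\ell/\mu)^{2\varepsilon}\lesssim\mu^{-2\varepsilon}.$$
This proves Proposition 5. ∎

## 5. The full dyadic estimate

**Proposition 6.** *Let $u_1,u_2\in V_{\pm\langle\xi\rangle}$ and $u_3\in V_{\pm c|\xi|}$, with arbitrary signs. Suppose their Fourier supports lie in $\langle\xi\rangle\sim\lambda_1$, $\langle\xi\rangle\sim\lambda_2$ and $|\xi|\sim\mu$. Let $\nu$ and $\Lambda$ be the minimum and maximum of $\lambda_1,\lambda_2,\mu$. Then, uniformly over bounded intervals $I$,*
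$$\Big|\int_I\int u_1u_2u_3\,dx\,dt\Big|\lesssim\min(\lambda_1,\lambda_2)\,\nu^{s_c}\Big(\frac\nu\Lambda\Big)^{\frac12-\varepsilon}\prod_i\|u_i\|_V.$$

*Proof.* Multiply each $u_i$ by $1_I$ and normalize its $V$ norm to one. We may assume $\lambda_1\le\lambda_2\sim\Lambda$ and, by conjugation, $\omega_3=c|\xi|$.

Rescale space and time so that $\lambda_2=1$. This produces a factor $\sim\Lambda^{(d-2)/2}$ and the phases of Section 4. In the new units, the required bound is
$$\nu^{\frac{d-1}2-\varepsilon}\quad\text{if }\lambda_1=\nu\ll1,\qquad\qquad\mu^{\frac{d-3}2-\varepsilon}\quad\text{if }\lambda_1\sim1.$$

**Linear and bilinear estimates.** By (4.1), the Hessian of each phase has $d-1\ge2$ eigenvalues equal to $c_i^2/\omega_i$. Consider a cube of side $\nu\lesssim1$ in the region $|\omega|\sim1$. Stationary phase in two variables bounds the corresponding propagator kernel by $C\nu^{d-2}|t|^{-1}$.

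Let $2<q<\infty$ and $1/q+1/\tilde q=1/2$. The $TT^*$ argument and the Hardy–Littlewood–Sobolev inequality give, for free waves with profile in that cube,
$$\|u\|_{L^q_tL^{\tilde q}_x}\lesssim\nu^{(d-2)/q}\|f\|.\tag{5.1}$$
By scaling, free waves supported in $|\omega|\sim\nu$ obey the same estimate with constant $\nu^{(d-1)/q}$. These bounds extend to $V$ by (V1).

If $u$ is supported in $|\omega|\sim\nu$ and $u'$ in $|\omega'|\sim1$, then Hölder's inequality with $q$ close to $2$ gives
$$\|uu'\|_{L^2_{t,x}}\lesssim\nu^{\frac{d-1}2-\varepsilon}\|u\|_V\|u'\|_V.\tag{5.2}$$

We also use the following transference. Let $B$ be a bilinear Fourier multiplier acting on waves with $|\omega|\sim1$. Suppose it has norm $O(\nu^{-C})$ from $L^4_x\times L^4_x$ to $L^2_x$, and that $\|B(u,u')\|_{L^2_{t,x}}\lesssim B_0$ for normalized free waves, where $B_0\ge\nu^C$.

For step solutions with $M$ and $M'$ steps and profiles of norm at most one, these assumptions and (5.1) give the bound
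$$C\min\big(B_0(MM')^{1/2},\ \nu^{-C}(MM')^{1/4}\big).$$
A geometric mean and (V1) then yield
$$\|B(u,u')\|_{L^2_{t,x}}\lesssim B_0\nu^{-\varepsilon}\|u\|_V\|u'\|_V.\tag{5.3}$$

**Case 1: $\lambda_1=\nu\ll1$.** Here $m\lesssim\nu$ and $|\Phi|\ge|1-c||\xi_3|-O(\nu)\gtrsim1$. So the integral vanishes unless some factor has modulation $\gtrsim1$. If that factor is $u_2$ or $u_3$, use (V2) and (5.2).

If it is $u_1$, we argue as in [KK]. The speeds $|v_2|$ and $|v_3|$ differ by at least $|1-c|/2$. Apply (2.2) on pairs of nearly opposite cubes of side $\nu$ and sum by Cauchy–Schwarz. This gives $\|P_{\lesssim\nu}(u_2u_3)\|_{L^2}\lesssim\nu^{(d-1)/2}$ for normalized free waves. Now use (5.3) and (V2).

**Case 2: $\lambda_1\sim1$.** Split each factor at modulation $L_0=\eta^2\mu^2/10$.

If all three factors have low modulation, only $|\Phi|\le6L_0$ contributes to the time integral. We may therefore insert $b_0$ and apply Proposition 5. The integral converges absolutely, so truncating time and passing to the limit is legitimate.

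If $u_1$ or $u_2$ has high modulation, (V2) and (5.2) give $\mu^{-1}\mu^{(d-1)/2-\varepsilon}$, as required.

It remains to treat $Q_{\le L_0}u_1\cdot Q_{\le L_0}u_2\cdot Q_{>L_0}u_3$. By (5.1) with $q=4$ on cubes of side $\mu$, Cauchy–Schwarz and (5.3),
$$\|P_{\lesssim\mu}(u_1u_2)\|_{L^2_{t,x}}\lesssim\mu^{\frac{d-2}2-\varepsilon}\|u_1\|_V\|u_2\|_V.$$
With (V2), this handles the part of $u_3$ with modulation $\gtrsim\mu$. In particular, it finishes the proof if $\mu\gtrsim1$.

So let $\mu\ll1$, and let $u_3$ have dyadic modulation $L$ with $L_0\le L\ll\mu$. We may insert a smooth symbol $b$ localizing to $|\Phi|\lesssim L$ and to the frequency regions. We claim that normalized profiles satisfy
$$\|F_3[f_1,f_2]\|^2_{L^2_{t,\xi}}\lesssim L\mu^{d-3}.\tag{5.4}$$
Given this, (5.3) and (V2) finish the proof, since there are $O(\log(1/\mu))$ values of $L$.

The symbol vanishes unless the signs differ, say $\omega_1=\omega=-\omega_2>0$. Write $\xi_3=\varrho e$ with $|e|=1$. By (2.1), the left side of (5.4) is at most
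$$C\sup_{\xi_1,\xi_2'}\iint_{\varrho\sim\mu,\ |\Phi|\lesssim L}\delta_0(D(\varrho))\,\varrho^{d-1}d\varrho\,de,$$
where
$$D(\varrho)=\Phi'-\Phi=\omega(\xi_1+\varrho e)-\omega(\xi_1)+\omega(\xi_2'+\varrho e)-\omega(\xi_2').$$

The condition $|\Phi|\lesssim L$ implies
$$|e\cdot\nabla\omega(\xi_1)-c|\lesssim L/\mu+\mu\ll1.$$
This forces $c<1$ and $|\nabla\omega(\xi_1)|\gtrsim1$. As $d\ge3$ and $L\gtrsim\mu^2$, it confines $e$ to a set of measure $O(L/\mu)$.

For such $e$, (4.1) and the convexity of $\omega$ give $D''\gtrsim1$ on $0\le\varrho\lesssim\mu$. Since $D(0)=0$, there is at most one zero with $\varrho\sim\mu$, and $D'\gtrsim\mu$ there. The $\varrho$ integral is thus $O(\mu^{d-2})$, which proves (5.4). ∎

## 6. Proof of the Theorem

Let $U_\lambda$, $\lambda\ge1$, be the inhomogeneous Littlewood–Paley pieces of $U$. Let $N_\mu$, $\mu\in2^{\mathbb Z}$, be the homogeneous pieces of $N$. With $w_s(\mu)=\mu^a\langle\mu\rangle^{s-a}$, let $Z^s(I)$ consist of those $z=(U,N)\in C(I;\mathcal H^s)$ for which
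$$\|z\|_{Z^s}^2=\sum_\lambda\lambda^{2s}\|U_\lambda\|^2_{V_{-\langle\xi\rangle}}+\sum_\mu w_s(\mu)^2\|N_\mu\|^2_{V_{-c|\xi|}}<\infty.$$
The $V$ norms are taken over $I$. This is a Banach space.

Write (1.1) as $z=z_0+\mathcal B(z,z)$, where $z_0$ is the free solution and $\mathcal B$ is the real-bilinear Duhamel operator. The nonlinearities are continuous from $\mathcal H^{s_c}$ into distributions, since $n\in H^{-1/2}+L^\infty$ and $u\in H^{1/2}$. So it is enough to estimate finite dyadic sums.

We claim that, uniformly in $I$,
$$\|\mathcal B(z,z')\|_{Z^s}\lesssim\|z\|_{Z^{s_c}}\|z'\|_{Z^s}+\|z\|_{Z^s}\|z'\|_{Z^{s_c}}\qquad(s\ge s_c).\tag{6.1}$$

By $\ell^2$ duality, the $V$ norm of a Duhamel integral is controlled by pairing its integrand with step solutions satisfying $\sum_n\|f^n\|^2\le1$. These have $V$ norm $O(1)$, so Proposition 6 applies.

Choose $\beta=\frac12-\varepsilon>a-s_c$. For $\mu\lesssim\Lambda$ and $\Lambda\ge1$,
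$$\mu^{s_c}(\mu/\Lambda)^{a-s_c}\lesssim w_{s_c}(\mu),\qquad w_s(\mu)\lesssim\mu^{s_c}\Lambda^{s-s_c}.$$
The multiplier in the first equation of (1.1) contributes the inverse frequency of the Klein–Gordon input. The one in the second contributes $\mu/(\lambda_1\lambda_2)$.

Measure the lower-frequency input in $Z^{s_c}$, and the other input and the output in $Z^s$. For both equations there are two cases.

* **The lowest frequency $\nu$ belongs to an input.** The multiplier times the constant of Proposition 6 is $\sim\nu^{s_c}(\nu/\Lambda)^\beta$. With the weights included, the coefficient is $O((\nu/\Lambda)^{\beta-(a-s_c)})$.
* **The lowest frequency belongs to the output.** The product is $\sim\nu^{s_c}(\nu/\Lambda)^{1+\beta}$, and the weights contribute $O(\nu^{s_c}\Lambda^{-2s_c})$. The coefficient is $O((\nu/\Lambda)^{d-3+\beta})$.

Both exponents are positive, and the two largest frequencies are comparable. Schur's test and Cauchy–Schwarz give (6.1).

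**Small data.** By (6.1) with $s=s_c$, the map $z\mapsto z_0+\mathcal B(z,z)$ is a contraction on a small ball of $Z^{s_c}(\mathbb R)$.

Suppose the datum also lies in $\mathcal H^s$ and $\delta_s$ is small. Then (6.1) keeps the Picard iterates bounded in $Z^s$. The norms $d_k^s$ of their successive differences satisfy
$$d^s_{k+1}\le\tfrac12d^s_k+C\|z_0\|_{Z^s}\,d_k^{s_c}.$$
So the iterates converge in $Z^s$. The same estimate gives locally Lipschitz dependence on the data.

A function of bounded $2$-variation has limits at $\pm\infty$. Hence each dyadic piece of the solution scatters. Dominated convergence in the sum defining the $Z^s$ norm gives scattering in $\mathcal H^s$.

**Large data and uniqueness.** Fix $z\in Z^{s_c}$. We claim that the operator norms of $\mathcal B(z,\cdot)$ and $\mathcal B(\cdot,z)$ on $Z^{s_c}([-T,T])$ tend to zero as $T\to0$.

Write $z=z^\flat+z^\sharp$, where $z^\sharp$ is small in $Z^{s_c}$ and $z^\flat$ is a finite dyadic sum. The part $z^\sharp$ is handled by (6.1). The components of $z^\flat$ lie in $L^\infty_tH^k$ for every $k$. With one factor equal to $z^\flat$, the nonlinearities of (1.1) are therefore bounded linear maps on $\mathcal H^{s_c}$. By Minkowski's inequality, their Duhamel integrals have operator norm at most $C(z^\flat)T$. This proves the claim.

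Applied to $z_0$, the claim shows that $y\mapsto\mathcal B(z_0+y,z_0+y)$ is a contraction on a small ball when $T$ is small. By (6.1), the same $T$ works for nearby data, with Lipschitz dependence.

Finally, two solutions with the same datum satisfy
$$z-z'=\mathcal B(z,z-z')+\mathcal B(z-z',z').$$
By the claim they agree for short times. A continuation argument shows that they agree on their common interval of existence. ∎
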